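\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Instability of neutron stars with vector hair in the generalized SU(2) Proca theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized SU(2) Proca theory admits neutron stars dressed by vector fields in the 't~Hooft--Polyakov configuration. The known numerical solutions are more compact than in general relativity, can exceed $2.5\,M_\odot$, and select the parameter ranges $\chi_6\gtrsim10$ and $\alpha_1\lesssim-10$. Their dynamical stability has remained open. We decide it analytically, for every equation of state. For minimal coupling we derive an exact sum rule that equates the potential energy of one perturbation to minus an integral of the kinetic energy of another. As a consequence, for all values of the vector mass and of the five minimal couplings, and for any number of nodes, every hairy star has a ghost, a mode without kinetic term, or an exponentially growing spherical perturbation. The known stars with $\chi_6>0$ have a ghost wherever the hair is present, and an exterior Laplacian instability whose squared speed tends to $-3/4$. When only the two non-minimal couplings are present, every star with an odd number of nodes has short-wavelength perturbations of negative energy. Both proposed parameter ranges, and the mass-gap stars built in them, are therefore excluded.
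\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

General Relativity (GR) agrees with all measurements made in the Solar System and in binary pulsars \cite{Will}. It is nevertheless regarded as an effective description, and the unknown nature of dark matter and dark energy has motivated many theories with additional gravitational fields. Neutron stars (NSs) test such theories where gravity is strong. The detection of compact objects in the mass gap, $2.5$--$5\,M_\odot$ \cite{GW190814}, gives a further reason to ask whether they support heavier stars than GR does.

The generalized SU(2) Proca theory (GSU2P) \cite{Allys,Gallego,Garnica} adds to the metric a triplet of vector fields with a global SU(2) symmetry. It has solitons \cite{Solitons}, black holes \cite{BH} and NSs \cite{NS} in which the vector fields take the 't~Hooft--Polyakov form. Mart\'inez \emph{et al.} \cite{NS} constructed the NSs numerically for two nuclear equations of state (EOSs). They obtained realistic 1-node stars in a minimally coupled model for $\chi_6\gtrsim10$, and in a non-minimally coupled one for $\alpha_1\lesssim-10$. Most of these stars are more compact than in GR, and some reach the mass gap. Their binding energy is generally positive, but the authors stressed that this is only necessary for stability and left the perturbative problem open.

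Later work has been encouraging. For non-derivative self-interactions, the evolution restricted to the monopole configuration is well posed \cite{WellPosed}, and one family of black holes has no growing radial modes \cite{StableBH}. The NSs of Ref.~\cite{NS} have continued to be described as viable \cite{Skyrme}, although to our knowledge their perturbations have not been studied. Related theories point the other way. Einstein--Yang--Mills (EYM) solitons and black holes have odd-parity negative modes \cite{VG}, as do gravitating sphalerons and non-Abelian Proca solitons \cite{Boschung}. The longitudinal mode of an interacting Abelian vector field can become a ghost \cite{Silva,Clough,Coates}. None of these results covers the derivative self-interactions that make the stars of Ref.~\cite{NS} possible.

This work has two aims: to decide whether those stars are stable, and to replace parameter ranges inferred from two EOSs by constraints that hold for all of them. The main tool is a sum rule, Eq.~\eqref{eq:sumrule}. It joins two known ideas: the odd-parity instability of non-Abelian hair \cite{VG,Boschung}, and the link between ghosts and violations of the null energy condition \cite{Buniy,Dubovsky}. It shows that a minimally coupled interaction cannot remove the first without producing the second. No numerical input is needed.

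Section~\ref{sec:model} presents the theory, the stars and the stability criteria. Section~\ref{sec:asymp} obtains the dispersion relations near the origin and at infinity. Section~\ref{sec:results} proves the instability results for minimal and non-minimal coupling, and Section~\ref{sec:concl} discusses their consequences and limits. We use $c=G=1$ and signature $(-,+,+,+)$. Lengths are measured in units of the inverse group coupling, so that $\tilde g=1$ without loss of generality. Boldface denotes vectors in the internal space.

\section{Generalized SU(2) Proca theory and hairy stars}\label{sec:model}

\subsection{Action}

The action used in Ref.~\cite{NS} is $S=\frac1{16\pi}\int(R+\cL)\sqrt{-g}\,d^4x+S_m$, where $S_m$ describes a perfect fluid coupled only to the metric. Define
\begin{gather}
\bA_{\mu\nu}=2\nabla_{[\mu}\bB_{\nu]},\qquad \mathbf S_{\mu\nu}=2\nabla_{(\mu}\bB_{\nu)},\qquad \mathbf F_{\mu\nu}=\bA_{\mu\nu}+\bB_\mu\times\bB_\nu,\qquad S^a=S^{a\mu}{}_\mu,\nonumber\\
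X^{ab}=B^a_\mu B^{b\mu},\qquad N^{ab}=A^a_{\mu\nu}A^{b\mu\nu},\qquad C^{ab}_\nu=B^{a\mu}A^b_{\mu\nu},\qquad \Theta^{ab}_\nu=B^{a\mu}S^b_{\mu\nu}.
\end{gather}
Then
\begin{align}
\cL={}&-\mathbf F_{\mu\nu}\cdot\mathbf F^{\mu\nu}-2\mu^2\tr X+\chi_1(\tr X)^2+\chi_2\tr X^2+\chi_4\big(\cL_2^4-\tfrac12\cL_2^7\big)+\chi_5\cL_2^5+\chi_6\big(\cL_2^6-3\cL_2^7\big)\nonumber\\
&+\alpha_1\big(\cL^1_{4,2}+5\cL_2^7\big)+\alpha_3\big(2\cL^2_{4,2}+\cL_2^7\big)+\cL_R,\label{eq:L}
\end{align}
with
\begin{gather}
\cL_2^4=C^{ab}\cdot C^{ba},\qquad \cL_2^5=C^{aa}\cdot C^{bb},\qquad \cL_2^6=\tr X\tr N,\qquad \cL_2^7=\tr(XN),\nonumber\\
\cL^1_{4,2}=(\delta^{ab}\tr X+2X^{ab})(S^aS^b-S^a_{\mu\nu}S^{b\mu\nu}),\qquad
\cL^2_{4,2}=C^{ba}\cdot\Theta^{ab}-C^{aa}\cdot\Theta^{bb}+C^{aa}\cdot B^bS^b .
\end{gather}
The piece $\cL_R$ collects the couplings to curvature. We only need to know that each of its terms is a curvature tensor contracted with four undifferentiated vector fields, with a coefficient proportional to $\alpha_1$ or $\alpha_3$. \emph{Minimal coupling} means $\alpha_1=\alpha_3=0$.

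\subsection{Static and spherically symmetric configurations}

The background is
\begin{equation}
ds^2=-e^{2\Phi}dt^2+h^{-1}dr^2+r^2d\Omega^2,\qquad \bB=-u\,\bn\times d\bn,\qquad u\equiv1+w(r),
\end{equation}
where $\bn$ is the radial unit vector. We use the orthonormal frame $(0,r,1,2)$, with $1$ and $2$ along $\theta$ and $\phi$, and the internal frame $(\bn,\be_\theta,\be_\phi)$. The non-zero components are
\begin{gather}
\bB_1=-y\,\be_\phi,\quad \bB_2=y\,\be_\theta,\quad \bA_{r1}=-p\,\be_\phi,\quad \bA_{r2}=p\,\be_\theta,\quad \bA_{12}=-z\,\bn,\label{eq:comp}\\
y\equiv u/r,\qquad p\equiv\sqrt h\,u'/r,\qquad z\equiv2u/r^2 .\nonumber
\end{gather}
We also write $dV=e^\Phi h^{-1/2}r^2dr$ and $dx=e^{-\Phi}h^{-1/2}dr$.

By a \emph{hairy star} we mean a solution with $h>0$, with piecewise smooth fields and continuous $u'$, and with the following behaviour. At the origin the metric is regular and $u=b_2r^2+O(r^4)$, where the shooting parameter $b_2$ is not zero. At infinity the metric is asymptotically flat, $u$ is bounded and $u'\to0$. The choice $b_2=0$ gives the star of GR. Nothing is assumed about the EOS.

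When we refer to the limit $w_\infty=\pm1$ of $w$, we also use the expansions of Refs.~\cite{Solitons,NS}. In these, $w=w_\infty+\tilde b_1/r+\dots$, $\Phi$ and $h$ are series in $1/r$ that can be differentiated term by term. Neutral stars with an odd number of nodes, including the 1-node stars of Ref.~\cite{NS}, have $w_\infty=1$.

For minimal coupling, Eq.~\eqref{eq:comp} gives
\begin{equation}
-\cL=W(y,p,z)\equiv4p^2+2(y^2-z)^2+4\mu^2y^2-2\chi_{12}y^4+4\chi_{56}y^2p^2-4\chi_6y^2z^2,\label{eq:W}
\end{equation}
where $\chi_{12}\equiv2\chi_1+\chi_2$ and $\chi_{56}\equiv\chi_6-\chi_5$. The energy density of the vector fields is $\epsilon_{\rm v}=W/16\pi$. The equation for $u$ is the Euler--Lagrange equation of $\int W\,dV$, and multiplying it by $u$ gives
\begin{equation}
d\big(e^\Phi r\,u\,W_p\big)=\big(yW_y+pW_p+zW_z\big)\,dV,\label{eq:eom}
\end{equation}
where subscripts on $W$ denote partial derivatives.

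\subsection{Perturbations and stability criteria}\label{sec:criteria}

For minimal coupling, $\cL$ is an algebraic function of $\bB_\mu$ and $\bA_{\mu\nu}$. Time reflection leaves it invariant and reverses the signs of $\bm\varphi\equiv\bB_0$ and $\mathbf E_i\equiv\bA_{0i}$, which vanish on the background. We call the part of $\cL$ quadratic in these variables the \emph{kinetic form} $\cK(\bm\varphi,\mathbf E)$. For a free Proca field it is $2\mathbf E^2+2\mu^2\bm\varphi^2$.

A healthy star needs $\cK$ to be positive definite. If $\cK$ takes negative values, the star has a \emph{ghost}: wherever $\cK$ and its electric block are invertible, Appendix~\ref{app:ham} constructs wave packets of negative energy that satisfy the constraints. If either is singular, some mode has no kinetic term. Unless a gauge symmetry is responsible, such a mode is \emph{strongly coupled}.

Much of our analysis uses the general spherically symmetric field \cite{Witten},
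\begin{equation}
\bB=\bn\,a+v\,d\bn-u\,\bn\times d\bn,\qquad a=a_t\,dt+a_r\,dr .\label{eq:witten}
\end{equation}
The antipodal map $\bn\to-\bn$ is a symmetry of the action and of the background. It reverses the signs of $a$ and $v$, and it leaves invariant every spherical perturbation of $u$, of the metric and of the fluid. Hence $(a,v)$ decouple exactly at linear order, for all the couplings in Eq.~\eqref{eq:L}. We call this the \emph{spherical axial sector}. The fluid enters it only through the background. Its Lagrangian is
\begin{equation}
\frac14\int\cL^{(2)}dV=T-U,\qquad T=\frac14\int\cK\,dV,\label{eq:TU}
\end{equation}
where $\cL^{(2)}$ is the part of $\cL$ quadratic in $(a,v)$, and the potential energy $U$ depends on $a_r$ and $v$. Appendix~\ref{app:lag} shows that Eq.~\eqref{eq:TU} also holds for non-minimal coupling, after integration by parts. This defines $\cK$ in the spherical axial sector for the whole theory.

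\section{Perturbations near the origin and at spatial infinity}\label{sec:asymp}

\subsection{Radial propagation}

Let $f=da$. At the highest order in derivatives, the Yang--Mills term vanishes on perturbations with $f=0$ and $dv=-wa$. These form the longitudinal mode, whose dynamics comes entirely from the terms that break gauge invariance. On this mode, in orthonormal components,
\begin{equation}
r^2\cL^{(2)}=y^2\big(Z_t\,a_0^2-Z_r\,a_r^2\big)+\dots,
\end{equation}
where the omitted terms contain $v$ without derivatives.

Near the origin and at infinity the curvature is negligible and $u\propto r^\lambda$ at leading order. Appendix~\ref{app:lag} then gives
\begin{align}
Z_t={}&\alpha_1\big(36\lambda^2-64\lambda-12-40w-4w^2\big)+8\alpha_3\big(2\lambda^2-\lambda-2-w^2\big)\nonumber\\
&+4\chi_4(w+2)^2+4\chi_6\big[(w+1)^2+4-\lambda^2\big]+2\mu^2r^2/y^2-4\chi_1r^2,\label{eq:Zt}\\
Z_r={}&Z_t-16(\lambda-1)\big[(2\lambda-3)\alpha_1+\lambda\alpha_3\big].\label{eq:Zr}
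\end{align}
The limiting values are listed in Table~\ref{tab:Z}. If $Z_t<0$, the kinetic form takes negative values. If $Z_r<0$, then $U<0$ for $a_r=\psi'$ and $v=-w\psi$, with $\psi$ a localized, rapidly oscillating function. For $Z_t\neq0$ the dispersion relation is $\omega^2=(Z_r/Z_t)k^2$, so $Z_t>0>Z_r$ is a Laplacian instability.

\begin{table}[h]
\begin{tabular}{l|c|c|c}\hline
Region & $(\lambda,w)$ & $Z_t$ & $Z_r$\\\hline
$r\to0$ & $(2,-1)$ & $40\alpha_1+24\alpha_3+4\chi_4+2\mu^2/b_2^2$ & $24\alpha_1-8\alpha_3+4\chi_4+2\mu^2/b_2^2$\\
$r\to\infty$ & $(0,1)$ & $-56\alpha_1-24\alpha_3+36\chi_4+32\chi_6$ & $-104\alpha_1-24\alpha_3+36\chi_4+32\chi_6$\\
$r\to\infty$ & $(-1,-1)$ & $124\alpha_1+4\chi_4+12\chi_6$ & $-36\alpha_1-32\alpha_3+4\chi_4+12\chi_6$\\\hline
\end{tabular}
\caption{Kinetic and gradient coefficients of the spherical longitudinal mode. The first row holds for all couplings. The other two assume $\mu=\chi_1=0$, and the last also assumes $\tilde b_1\neq0$.}\label{tab:Z}
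\end{table}

\subsection{Angular propagation}\label{sec:angular}

Now let $\chi_6$ be the only non-zero parameter, and let $w_\infty=1$. The vector field equation and its divergence, $\nabla_\mu(\partial\cL/\partial\bB_\mu)=0$, are of first order in $\delta\bB$ and $\delta\bA$. For a short wave with covector $k_\mu$, the identities $d\,\delta\bB=\delta\bA$ and $d\,\delta\bA=0$ require, at leading order,
\begin{equation}
\delta\bB_\mu=k_\mu\bm\pi,\qquad \delta\bA_{\mu\nu}=2k_{[\mu}\big(\mathbf b-\bm\pi\times\bB\big)_{\nu]},\label{eq:wave}
\end{equation}
with $\mathbf b_\nu$ defined up to a multiple of $k_\nu$. The remaining equations state that $\mathcal Q(\bm\pi,\mathbf b)$, the quadratic part of $\cL$ on this subspace, is stationary. The metric perturbation sourced by the wave is smaller by two powers of the frequency and enters these equations with at most one derivative. It therefore does not affect the dispersion relation.

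Under Eq.~\eqref{eq:wave}, $\mathbf F_{\mu\nu}$ changes by exactly $2k_{[\mu}\mathbf b_{\nu]}$, so the Yang--Mills term contributes the Maxwell form in $\mathbf b$. At large radii $\bB=O(r^{-1})$ and $\bA=O(r^{-2})$. The $\chi_6$ term thus contributes to the $\mathbf{bb}$, $\mathbf b\bm\pi$ and $\bm{\pi\pi}$ blocks at orders $r^{-2}$, $r^{-3}$ and $r^{-4}$. After the rescaling $\bm\pi\to\bm\pi/y^2$, the form $\mathcal Q$ has a finite, block-diagonal limit as $r\to\infty$.

Since $r^2\mathbf F\to0$, the limiting $\bm{\pi\pi}$ block can be evaluated with $\bA_{\mu\nu}=-\bB_\mu\times\bB_\nu$. Then $N$ is twice the cofactor matrix of $X$, and
\begin{equation}
\cL_2^6-3\cL_2^7=2(I_1I_2-9I_3),
\end{equation}
where $I_1,I_2,I_3$ are the elementary symmetric functions of the eigenvalues of $X$. Take the angular part $k_\parallel$ of the wave vector along the direction $1$, and set $k_\perp^2=k_r^2-\omega^2$. The perturbed matrix is
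\begin{equation}
X=y^2(1-\bn\bn)-yk_\parallel(\be_\phi\bm\pi+\bm\pi\be_\phi)+(k_\perp^2+k_\parallel^2)\,\bm\pi\bm\pi .
\end{equation}
Expanding to second order gives, before the rescaling,
\begin{equation}
\mathcal Q_{\pi\pi}=2\chi_6y^4\Big[(3k_\perp^2+7k_\parallel^2)\pi_\phi^2+(3k_\perp^2+k_\parallel^2)\pi_\theta^2+(3k_\parallel^2-4k_\perp^2)\pi_n^2\Big].\label{eq:Qpi}
\end{equation}
The three longitudinal modes therefore obey
\begin{equation}
\omega^2=k_r^2+c_\Omega^2k_\parallel^2,\qquad c_\Omega^2=\tfrac73,\ \tfrac13,\ -\tfrac34 .\label{eq:speeds}
\end{equation}
For $k_r=0$, the root $\omega=i\sqrt3\,k_\parallel/2$ is simple. The Maxwell block is invertible there, because $k_\mu$ is not null. By Rouch\'e's theorem, the exact characteristic determinant has a nearby non-real root at every sufficiently large radius.

\section{Instability of the neutron star solutions}\label{sec:results}

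\subsection{Minimal coupling case}

We keep $\mu,\chi_1,\chi_2,\chi_4,\chi_5,\chi_6$ arbitrary and compare two perturbations that are built from the background itself.

The first is a \emph{boost}. At a given point, boost the fields \eqref{eq:comp} with rapidity $\beta$ along the direction $2$. This generates
\begin{equation}
\bm\varphi=\bB_2\sinh\beta,\qquad \mathbf E_i=\bA_{2i}\sinh\beta,
\end{equation}
and multiplies every spatial component carrying the index $2$ by $\cosh\beta$. Let $\delta_jW$ be the derivative of $W$ under a common rescaling of the components carrying the index $j$. Spherical symmetry gives $\delta_1W=\delta_2W$, while Eq.~\eqref{eq:comp} gives $\delta_1W+\delta_2W=yW_y+pW_p+2zW_z$. Since $\cL$ is Lorentz invariant, its terms of order $\beta^2$ cancel, and
\begin{equation}
\cK_{\rm b}\equiv\cK(\bB_2,\bA_{2i})=\tfrac12\delta_2W=\tfrac14\big(yW_y+pW_p+zW_z\big)+\tfrac14zW_z .\label{eq:Kb}
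\end{equation}
The tangential pressure of the vector fields is $P_\perp=(\delta_2W-W)/16\pi$, so $\cK_{\rm b}=8\pi(\epsilon_{\rm v}+P_\perp)$. This is the relation between ghosts and the null energy condition \cite{Buniy,Dubovsky} in the form we need. Explicitly,
\begin{equation}
\cK_{\rm b}=2p^2(1+2\chi_{56}y^2)+2(y^2-z)^2+2\mu^2y^2-2\chi_{12}y^4-6\chi_6y^2z^2,
\end{equation}
which tends to $16b_2^2>0$ at the origin.

The second is a \emph{twist}. In Eq.~\eqref{eq:witten}, set $a=0$ and replace $(u,v)$ by $(u\cos\vartheta,u\sin\vartheta)$, where $\vartheta(r)$ has compact support in $r>0$. This rotates $\bB_1$ and $\bB_2$ about $\bn$ through the angle $\vartheta$. At any given point we can undo the rotation by the global symmetry. Only two changes then remain: $z$ becomes $z\cos\vartheta$, and $\bA_{ri}$ acquires the term $\sqrt h\,\vartheta'\,\bn\times\bB_i$. To second order, $W$ changes by
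\begin{equation}
-\tfrac12zW_z\vartheta^2+4\kappa\,y^2h\,\vartheta'^2,\qquad \kappa\equiv1+(\chi_4+\chi_6)y^2,
\end{equation}
where $\kappa$ is read from Eq.~\eqref{eq:exact}. The first variation of $\int W\,dV$ vanishes on the background. The potential energy of the linear perturbation $v=u\vartheta$ is therefore
\begin{equation}
U[u\vartheta]=\int\kappa u^2\Big(\frac{d\vartheta}{dx}\Big)^2dx-\frac18\int zW_z\,\vartheta^2\,dV,\qquad zW_z=\frac{8u^2}{r^4}\big(2-u-4\chi_6y^2\big).\label{eq:Utwist}
\end{equation}

Choose $\vartheta=1$ for $2\delta\le r\le L$, and let it fall smoothly to zero at $r=\delta$ and at $r=2L$. The first integral in Eq.~\eqref{eq:Utwist} is $O(\delta^3)+O(1/L)$, and the second converges absolutely as the cutoffs are removed. Hence $U[u\vartheta]$ tends to $U_\star\equiv-\frac18\int zW_z\,dV$.

The field equation connects the two perturbations. The quantity differentiated on the left of Eq.~\eqref{eq:eom} is $8e^\Phi\sqrt h\,(1+\chi_{56}y^2)uu'$, which vanishes at the origin and at infinity. The bracket in Eq.~\eqref{eq:Kb} therefore integrates to zero, and we obtain the sum rule
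\begin{equation}
U_\star=-\frac12\int_0^\infty\cK_{\rm b}\,dV=-\int(\epsilon_{\rm v}+P_\perp)\sqrt{-g}\,d^3x .\label{eq:sumrule}
\end{equation}
If there is no ghost, $\cK_{\rm b}$ is non-negative everywhere and positive near the origin. Then $U_\star<0$, and so $U[u\vartheta]<0$ for small $\delta$ and large $L$. Appendix~\ref{app:ham} converts this negative energy into growth. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Let $\alpha_1=\alpha_3=0$, with $\mu$ and all the $\chi$'s arbitrary. For every hairy star, either $\cK$ takes negative values at some radius, or there is a compactly supported spherical axial perturbation with $U<0$. If $\cK\ge0$ and its restriction to the spherical axial sector is non-singular for $r>0$, the linearized equations have exponentially growing solutions.}
\medskip

Thus every minimally coupled hairy star has a ghost, is strongly coupled, or is exponentially unstable. In EYM, where $\cK$ is singular because of gauge invariance, the growing solutions exist as well (Appendix~\ref{app:ham}). The argument is independent of the number of nodes, of the compactness and of the presence of a global magnetic charge.

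The first statement of Result 1 is not even specific to Eq.~\eqref{eq:L}. One may add any polynomial in $\bB_\mu$ and $\bA_{\mu\nu}$ that is invariant under global SU(2) and under the Lorentz group with reflections, provided each monomial is at least cubic and contains a factor $\bB_\mu$. Such terms preserve the symmetries used above, the limit $\cK_{\rm b}\to16b_2^2$, and the estimates of the boundary and cutoff terms.

For the model solved in Ref.~\cite{NS}, in which only $\chi_6$ is non-zero, we can identify the pathology. Take $\bm\varphi=\mathbf c$ and $\mathbf E_i=-\mathbf c\times\bB_i$, so that $\mathbf F_{0i}=0$ and the Yang--Mills term does not contribute. Then $\delta X=-\mathbf{cc}$ and $\delta N=-2\mathbf E_i\mathbf E_i$. Summing over an orthonormal basis of vectors $\mathbf c$ gives $\sum\delta X=-1$ and $\sum\delta N=-2(\tr X-X)$. The first sum drops out of $\tr X\tr N-3\tr(XN)$, and the second leaves
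\begin{equation}
\sum_{\mathbf c}\cK(\mathbf c,-\mathbf c\times\bB_i)=-2\chi_6\big[3\tr X^2-(\tr X)^2\big]=-4\chi_6y^4 .\label{eq:trace}
\end{equation}
This is exact at every radius, and it agrees with the $\omega^2$ terms of Eq.~\eqref{eq:Qpi} at infinity. Together with Section~\ref{sec:angular}, it gives the next result.

\medskip\noindent\textbf{Result 2.} \emph{Let $\chi_6$ be the only non-zero parameter. If $\chi_6>0$, every hairy star has a ghost at every radius where $w\neq-1$. For either sign of $\chi_6$, every star with $w_\infty=1$ has an angular Laplacian instability at all sufficiently large radii, with $c_\Omega^2\to-3/4$.}
\medskip

The second statement describes classical growth, so it does not depend on one's attitude to ghosts. Far from the star, a perturbation of large multipole order $\ell$ grows at the rate $\sqrt3\,\ell/(2r)$, whatever the values of $\chi_6$ and $\tilde g$. This rate is unbounded in $\ell$, so the linearized initial value problem is ill posed.

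The sum rule also holds outside a regular black hole horizon. There the boundary term vanishes because $e^\Phi\sqrt h\to0$, and $\vartheta$ can be switched off over an arbitrarily long interval of $x$. Result 1 then applies provided $\cK_{\rm b}\not\equiv0$.

This clarifies the status of the black holes found to be radially stable in Ref.~\cite{StableBH}. They have constant $u\in(0,2)$ and $\chi_2<0$, with all other parameters zero, so $U_\star<0$ by Eq.~\eqref{eq:Utwist}. The same backgrounds exist for any $\chi_1$ and $\chi_2$ with the same $\chi_{12}$. By Eq.~\eqref{eq:exact}, the spherical kinetic form is
\begin{equation}
\cK=2f_{0r}^2+\frac4{r^2}(\partial_0v+wa_0)^2-4\chi_1y^2a_0^2 .
\end{equation}
At $\chi_1=0$ this form is singular, and the linearized equations acquire the extra constraint $v=0$ found in Ref.~\cite{StableBH}, which removes the twist. That stability does not survive any change of $\chi_1$ at fixed $\chi_{12}$: there is a ghost for $\chi_1>0$ and exponential growth for $\chi_1<0$.

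\subsection{Non-minimal coupling case}

The derivation of the sum rule does not apply when $\cL$ depends on $\mathbf S_{\mu\nu}$ and on the curvature. The spherical axial sector still decouples, however, so Table~\ref{tab:Z} can be used. Its first row gives two conditions that a stable hairy star must satisfy in the full theory:
\begin{equation}
\mu^2+2b_2^2(10\alpha_1+6\alpha_3+\chi_4)\ge0,\qquad \mu^2+2b_2^2(6\alpha_1-2\alpha_3+\chi_4)\ge0 .\label{eq:centre}
\end{equation}

The non-minimal stars of Ref.~\cite{NS} have $\alpha_1<0$ and $\mu=\alpha_3=\chi_4=0$. They violate the first inequality, so the longitudinal mode is a ghost near their centre. Adding $\chi_1$, $\chi_2$, $\chi_5$ or $\chi_6$ cannot change this. At infinity the same stars have $Z_t=-56\alpha_1>0$. If the curvature is continuous, the kinetic form must then be singular on an intermediate sphere, where the evolution equations cannot be solved for the time derivatives.

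Other choices of $\alpha_1$ and $\alpha_3$ do not help. For $w_\infty=1$, with $\mu$ and the $\chi$'s equal to zero, Table~\ref{tab:Z} yields the identity
\begin{equation}
8Z_t(0)+3Z_r(0)+7Z_t(\infty)=0 .
\end{equation}
The three coefficients vanish together only for $\alpha_1=\alpha_3=0$. In every other case at least one of them is negative.

For $w_\infty=-1$, the four coefficients in the first and last rows are all non-negative only if $\alpha_1=\alpha_3=0$ or
\begin{equation}
\alpha_1>0,\qquad -\tfrac53\le\alpha_3/\alpha_1\le-\tfrac98 .\label{eq:wedge}
\end{equation}
This wedge contains neither coordinate axis. For example, $\alpha_3$ alone gives $\omega^2=-k^2/3$ at the centre, and $\alpha_1$ alone gives $\omega^2=-9k^2/31$ at infinity.

\medskip\noindent\textbf{Result 3.} \emph{Let $\mu$ and all the $\chi$'s vanish, and let $(\alpha_1,\alpha_3)\neq(0,0)$. Every hairy star with $w_\infty=1$ has spherical axial perturbations of arbitrarily short wavelength with negative kinetic or gradient energy. The same holds for $w_\infty=-1$ and $\tilde b_1\neq0$, outside the wedge \eqref{eq:wedge}. If $\alpha_1<0$ and $\alpha_3=0$, every hairy star has a ghost near its centre.}

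\section{Conclusions}\label{sec:concl}

We have examined the linear stability of NSs with 't~Hooft--Polyakov hair in the GSU2P, without assuming any EOS. In the whole six-parameter minimally coupled theory, no such star is at once free of ghosts, weakly coupled and stable. The reason is the sum rule \eqref{eq:sumrule}. If the vector fields violate the null energy condition along the sphere, they carry a ghost. If they obey it, a twist of the hair lowers the energy.

For the models of Ref.~\cite{NS} the conclusion is more specific. The stars with $\chi_6\gtrsim10$ have a ghost throughout the hair and a Laplacian instability in the exterior. The stars with $\alpha_1\lesssim-10$ have a ghost in the core. These statements hold for every value of $\tilde g$, so they include the sequences above $2.5\,M_\odot$. With minimal coupling, the only static stars of monopole type that can be healthy are those of GR, and the maximum mass is not increased. There is no conflict with the positive binding energies of Ref.~\cite{NS} or with the well-posedness found in Ref.~\cite{WellPosed}. Neither probes the components that the monopole ansatz sets to zero, and the pathologies found here involve those components.

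Some cases remain open. When $\alpha_1$ or $\alpha_3$ is combined with $\mu$ or the $\chi$'s, we have necessary conditions, Eq.~\eqref{eq:centre} and Table~\ref{tab:Z}, but no general exclusion. We have also not excluded even-node stars in the wedge \eqref{eq:wedge}. The statements about short wavelengths refer to the classical action \eqref{eq:L} and could be altered by new physics below a cutoff length, whereas the twist varies only on the scale of the hair or more slowly. Finally, backgrounds with rotation or with non-zero $a$ and $v$ lie outside our analysis. The radially stable Skyrmion-admixed stars of Ref.~\cite{Skyrme} suggest that hair with a topological charge is a natural place to look next.

\appendix

\section{Lagrangian of the spherical axial sector}\label{app:lag}

Let $A,B$ label the coordinates $(t,r)$ and $i,j$ those of the sphere. Write $\bm\omega_1=d\bn$ and $\bm\omega_2=\bn\times d\bn$, and let $\varepsilon_{ij}$ be the area form of the unit sphere. For the field \eqref{eq:witten},
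\begin{align}
\bA_{AB}&=f_{AB}\bn, & \bA_{Ai}&=\xi_A\bm\omega_{1i}-\partial_Au\,\bm\omega_{2i}, & \bA_{ij}&=-2u\,\varepsilon_{ij}\bn,\nonumber\\
\mathbf S_{AB}&=s_{AB}\bn, & \mathbf S_{Ai}&=\eta_A\bm\omega_{1i}-\sigma_A\bm\omega_{2i}, & \mathbf S_{ij}&=2\zeta g_{ij}\bn,
\end{align}
where $s_{AB}=2\nabla_{(A}a_{B)}$ and
\begin{equation}
\xi=dv-a,\qquad \eta=dv+a-2v\,d\ln r,\qquad \sigma=du-2u\,d\ln r,\qquad \zeta=a\cdot d\ln r-v/r^2 .
\end{equation}
Derivatives and contractions now refer to the two-dimensional metric, and $(a\cdot f)_B=a^Af_{AB}$.

The matrix $X$ has the eigenvalue $a^2$ along $\bn$ and the double eigenvalue $Y=(u^2+v^2)/r^2$. The corresponding eigenvalues of $N$ are $N_n=f^2+8u^2/r^4$ and $N_\perp=2(|\xi|^2+|du|^2)/r^2$. Direct contraction gives the exact expressions
\begin{align}
\mathbf F_{\mu\nu}\cdot\mathbf F^{\mu\nu}&=f^2+\frac4{r^2}\big(|dv+wa|^2+|du-va|^2\big)+\frac2{r^4}(w^2+v^2-1)^2,\nonumber\\
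\cL_2^7&=a^2N_n+2YN_\perp,\qquad \cL_2^6-3\cL_2^7=2(Y-a^2)(N_n-N_\perp),\nonumber\\
\cL_2^4-\tfrac12\cL_2^7&=-\frac4{r^4}\,|u\,dv-v\,du-2ua|^2,\qquad \cL_2^5=\Big|a\cdot f-\frac2{r^2}(v\xi+u\,du)\Big|^2,\nonumber\\
\cL^1_{4,2}&=(3a^2+2Y)\big[4(\nabla\cdot a)^2-s^2+16\zeta\,\nabla\cdot a+8\zeta^2\big]-\frac4{r^2}(a^2+4Y)\big(|\eta|^2+|\sigma|^2\big).\label{eq:exact}
\end{align}
For $\cL^2_{4,2}$ we need only the quadratic part. Omitting terms of the types $v^2$, $va$ and $v\,dv$, which enter neither $T$ nor the short-wavelength limit of $U$, it is
\begin{equation}
r^2\cL^2_{4,2}=2u\big[du\cdot(a\cdot s)-\sigma\cdot(a\cdot f)\big]-4u\,(a\cdot du)(\nabla\cdot a+\zeta)+2y^2|dv+a|^2 .
\end{equation}

The symmetric derivatives of $a$ can be removed. For any function $G(r)$, up to total derivatives,
\begin{align}
(a\cdot dG)\,\nabla\cdot a&\simeq-a^Aa^B\nabla_A\nabla_BG+\tfrac12a^2\Box G-dG\cdot(a\cdot f),\nonumber\\
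dG\cdot(a\cdot s)&\simeq-a^2\Box G+dG\cdot(a\cdot f),\nonumber\\
G\big[4(\nabla\cdot a)^2-s^2\big]&\simeq4a^Aa^B\big(\nabla_A\nabla_BG+G\,{}^{(2)}\!R_{AB}\big)-4a^2\Box G+8\,dG\cdot(a\cdot f)-Gf^2,\nonumber\\
Gv\,\nabla\cdot a&\simeq-a\cdot d(Gv).
\end{align}
After these steps $\cL^{(2)}$ is an algebraic quadratic form in $(a,f,v,dv)$. Time reflection then gives the splitting \eqref{eq:TU}.

Near the origin the departures of the metric from flatness, including the terms from $\cL_R$, are of relative order $r^2$. At infinity they are of relative order $1/r$. Neglecting them, setting $f=0$ and omitting the same lower-order terms as before, we find
\begin{align}
r^2\cL^1_{4,2}&\simeq8(u^2)''(a_r^2-a^2)+16(u^2/r)'(a^2-2a_r^2)-4|\sigma|^2a^2+16y^2\big(a_r^2+2a\cdot dv-|dv+a|^2\big),\nonumber\\
r^2\cL^2_{4,2}&\simeq2(u^2)''(a_r^2-a^2)-\frac2r(u^2)'a_r^2+2y^2|dv+a|^2,\nonumber\\
r^2\cL_2^7&\simeq8y^2a^2+4y^2|dv-a|^2,\nonumber\\
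r^2(\cL_2^6-3\cL_2^7)&\simeq-4(4y^2-u'^2)a^2-4y^2|dv-a|^2 .
\end{align}
The $\chi_4$ term gives $-4y^2|dv-2a|^2$, the $\mu$ and $\chi_1$ terms give $(4\chi_1u^2-2\mu^2r^2)a^2$, and the $\chi_2$ and $\chi_5$ terms give nothing.

For $u\propto r^\lambda$ we have $u'^2=\lambda^2y^2$, $(u^2)'=2\lambda ry^2$, $(u^2)''=2\lambda(2\lambda-1)y^2$, $(u^2/r)'=(2\lambda-1)y^2$ and $|\sigma|^2=(\lambda-2)^2y^2$. Substituting these, together with $dv=-wa$ and $a^2=a_r^2-a_0^2$, yields Eqs.~\eqref{eq:Zt} and \eqref{eq:Zr}.

The longitudinal mode mixes with $rf$ and with $dv+wa$ through coefficients of order $y^2$, while the Yang--Mills term gives those two variables coefficients of order one. Eliminating them changes $Z_t$ and $Z_r$ by $O(y^2)$, which vanishes at both ends. This justifies the dispersion relation $\omega^2=(Z_r/Z_t)k^2$.

\section{Ghosts and growing modes}\label{app:ham}

Write $\cK=\cK_E(\mathbf E,\mathbf E)+2\,\mathcal C(\bm\varphi,\mathbf E)+\cK_\varphi(\bm\varphi,\bm\varphi)$, and define the momenta $\bm\Pi=\cK_E\mathbf E+\mathcal C^{T}\bm\varphi$. Where $\cK_E$ is invertible, the kinetic form and the Gauss constraint are
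\begin{equation}
\cK=\cK_E^{-1}(\bm\Pi,\bm\Pi)+\mathcal M(\bm\varphi,\bm\varphi),\qquad \mathcal M\bm\varphi=-\bar\nabla_i\bm\Pi^i-\mathcal C\,\cK_E^{-1}\bm\Pi,\label{eq:gauss}
\end{equation}
with $\mathcal M=\cK_\varphi-\mathcal C\cK_E^{-1}\mathcal C^T$ and $\bar\nabla$ the spatial covariant derivative. If $\cK$ is invertible too, so is $\mathcal M$. Then $\bm\Pi$ can be chosen freely, and the constraint fixes $\bm\varphi$ locally.

Suppose that $\cK$ has a negative direction at such a radius, and take $\bm\Pi$ to be a localized wave with large radial wave number $k$. There are two cases.

(i) If $\cK_E>0$, then $\mathcal M$ has an eigenvector with negative eigenvalue. Choose $\bm\Pi^r$ along it, with amplitude $1/k$. Then $\bm\varphi=O(1)$ points along the same eigenvector, and the energy tends to a negative value. This is the case realized near the centre when $Z_t<0$. The wave can then be taken in the spherical axial sector, where there is no gravitational constraint.

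(ii) Otherwise $\cK_E$ has a negative eigenvalue. For minimal coupling, the eigenvalues of $\cK_E/2$ on electric fields tangent to the sphere are
\begin{equation}
1-2\chi_6y^2,\qquad 1+\chi_6y^2,\qquad 1+(\chi_4+\chi_6)y^2,\qquad 1+\chi_{56}y^2 .
\end{equation}
They belong, respectively, to the components along $\bn$ and to the symmetric trace-free, antisymmetric and trace parts of $B^a_iE^b_i$ in the plane orthogonal to $\bn$. On radial electric fields the eigenvalues are the first of these and the mean of the second and third. So one of the tangential eigenvalues is negative. Choose $\bm\Pi$ along its eigenvector, and add a component $\bm\Pi^r=O(1/k)$ that cancels the leading term on the right of the Gauss constraint. Then $\bm\varphi=O(1/k)$, and the energy is again negative.

For non-spherical waves, which we use only with minimal coupling, the gravitational constraints must also be solved. The data are odd under time reflection, so only the momentum constraint has a source. That source is bounded and oscillates with wave number $k$. The extrinsic curvature it requires therefore contributes an energy that vanishes as $k\to\infty$.

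Finally, suppose that $\cK$ is positive definite in the spherical axial sector, and let $q=(a_r,v)$. Solving the Gauss constraint for $a_t$ minimizes $T$ at fixed $\dot q$. The minimum defines a Hilbert norm $\|\dot q\|^2$, and the equations of motion become $\ddot q=-\mathsf Aq$ with $\langle q,\mathsf Aq\rangle=U[q]$. By Eq.~\eqref{eq:gauss}, $\mathsf A$ is a differential operator. It is real and symmetric on smooth functions of compact support in $r>0$, so it has self-adjoint extensions.

We now follow the standard spectral argument \cite{Wald}. For the twist, the trial value $a_t=0$ gives $\|q\|^2\le\int\kappa u^2\vartheta^2dx$. If $U[u\vartheta]<0$, the spectrum of every self-adjoint extension therefore reaches down at least to $-\gamma^2$, where
\begin{equation}
\gamma^2=\frac{-U[u\vartheta]}{\int\kappa u^2\vartheta^2\,dx}>0 .
\end{equation}
Let $q_0$ lie in the spectral subspace of a bounded negative interval. Then $q(t)=\exp(t\sqrt{-\mathsf A})\,q_0$ is a solution that grows exponentially, and the interval can be chosen so that the rate exceeds any number below $\gamma$.

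In EYM the same argument applies in the gauge $a_t=0$, where $T$ is positive definite. The negative spectral subspace is orthogonal to the pure-gauge zero modes, and this orthogonality is the Gauss constraint.

\end{document}
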